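\documentclass[11pt]{amsart}
\usepackage[vmargin=2cm,hmargin=2cm]{geometry}
\usepackage{enumerate}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Ap}{Ap}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\title{On the weight hierarchy of codes coming from gluings of numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{AG codes, weight hierarchy, numerical semigroups, gluings, plane branches, order bounds, Feng-Rao numbers.}
\subjclass[2020]{11T71, 20M14, 94B65}

\begin{document}

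\begin{abstract}
Delgado, Farr\'an, Garc\'{\i}a-S\'anchez and Llena proved that the $r$th Feng-Rao number of a numerical semigroup with two generators is its $r$th element. We show that this is the case $\Gamma=\N$ of a theorem on gluings $S=d\Gamma+n\N$, where $\Gamma$ is an arbitrary numerical semigroup of genus $\gamma$. If $n>(2\gamma+1)d$, the Feng-Rao numbers of $S$ are the integers $d\E(\Gamma,r)+jn$ with $0\le j<d$. If $n>(2\gamma+2)d$, we also express every generalized Feng-Rao distance of $S$ in terms of those of $\Gamma$, without any asymptotic restriction. For two generators these distances are given by a closed formula. As a consequence, all Feng-Rao numbers and distances are determined for the semigroups of plane branches, in any embedding dimension, and for the generalized Hermitian semigroups. The results are applied to the generalized Hamming weights of one-point codes.
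\end{abstract}

\maketitle

\section{Introduction}

The decoding method of Feng and Rao~\cite{FR} comes with a lower bound for the minimum distance of a one-point algebraic geometry code (AG code). This bound, the Feng-Rao distance, depends only on a Weierstrass semigroup $S=\{\rho_1=0<\rho_2<\cdots\}$. Kirfel and Pellikaan~\cite{KirPel} studied it for telescopic semigroups, and computed it when $S$ has two generators.

Heijnen and Pellikaan~\cite{HeiPel} extended the bound to the generalized Hamming weights of~\cite{HKM,Wei}, by means of the generalized Feng-Rao distances $\delta^r_S(m)$. If $g$ and $c$ are the genus and the conductor of $S$, then by a theorem of Farr\'an and Munuera~\cite{FM} there is a constant $\E(S,r)$, the $r$th Feng-Rao number, such that
\begin{equation}\label{eq:FM}
\delta_S^r(m)\ge m+1-2g+\E(S,r)\ \text{ for } m\ge c,\quad\text{with equality if also } m\ge 2c-1.
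\end{equation}

Delgado, Farr\'an, Garc\'{\i}a-S\'anchez and Llena found these numbers for semigroups generated by intervals in~\cite{intervals}. The main theorem of their paper~\cite{DFGL} states that
\begin{equation}\label{eq:rho}
\E(S,r)=\rho_r\quad\text{for all } r\ge1
\end{equation}
when $S=\langle a,b\rangle$. Subsequent work on other families deals with $r=2$, namely for inductive~\cite{inductive}, Arf~\cite{Arf} and telescopic semigroups~\cite{FGHL}. The number $\E(S,2)$ also appears as the gonality of a monomial curve~\cite{FGS}. The closest of these papers to ours is~\cite{FGHL}, where Farr\'an, Garc\'{\i}a-S\'anchez, Heredia and Leamer use gluings to prove $\E(S,2)=\rho_2$ for telescopic semigroups. They also observe that \eqref{eq:rho} fails for the telescopic semigroup $\langle 6,10,11\rangle$ and $r=3$.

Here we treat all $r$ at once for the gluings $S=d\Gamma+n\N$, where $\Gamma$ is any numerical semigroup, of genus $\gamma$, and $\gcd(d,n)=1$. For $n>(2\gamma+1)d$ we prove in Theorem~\ref{thm:numbers} that
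\[
\{\E(S,r)\mid r\ge1\}=\{d\E(\Gamma,r)+jn\mid r\ge 1,\ 0\le j<d\}.
\]
For $\Gamma=\N$ the hypothesis reads $n>d$, and we recover the theorem of~\cite{DFGL}, which is not used in the proof. Iterating, we get \eqref{eq:rho} for the semigroup of every plane branch and for the generalized Hermitian semigroups.

Feng-Rao numbers give the distances only for large $m$. For $n>(2\gamma+2)d$, Theorem~\ref{thm:distances} gives $\delta_S^r(m)$ for all $r$ and all $m$, as the least of $d$ numbers computed from the distances of $\Gamma$. The recursion starts with a closed formula for $S=\langle a,b\rangle$ (Theorem~\ref{thm:two}):
\[
\delta^r_S(m)=r+\#\bigl(S\cap[m-\rho,m)\bigr),
\]
where $\rho$ is the least element of $S$ such that $[m-\rho,m)$ contains at least $r$ integers not in $S$. Thus the distances are determined for both families above.

Weight hierarchies are known for some particular curves whose semigroup has two generators, notably the Hermitian~\cite{BM} and norm-trace curves~\cite{normtrace}. Recently Camps-Moreno, Geil, L\'opez, Matthews and San-Jos\'e~\cite{relative} introduced relative Feng-Rao distances and studied them for $\langle a,b\rangle$. Only their concluding section was available to us, so we cannot exclude an overlap with the two-generator formula. That section leaves closed formulas for other classes of semigroups as a research problem. Our two gluing theorems go in this direction, for the ordinary (non-relative) distances.

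Section~\ref{sec:ideals} translates the problem into the language of relative ideals. Section~\ref{sec:numbers} splits an ideal of a gluing into columns and computes the Feng-Rao numbers. Section~\ref{sec:distances} refines the argument to obtain the distances. Section~\ref{sec:examples} contains the applications, and examples showing that neither bound on $n$ can be lowered in general.

\section{Feng-Rao distances and relative ideals}\label{sec:ideals}

Let $S$ be a numerical semigroup with genus $g$ and conductor $c$, and recall that $c\le 2g$. All intervals are intervals of integers. We write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$, and pairs of integers are ordered componentwise. The set of \emph{divisors} of $M\subseteq S$ is $\D(M)=S\cap(M-S)$.

\begin{defn}
For $r\ge1$ and $m\in\Z$, the \emph{$r$th Feng-Rao distance} is
\[
\delta_S^r(m)=\min\{\#\D(M)\mid M\subseteq S\cap[m,\infty),\ \#M=r\}.
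\]
\end{defn}

A \emph{relative ideal} of $S$ is a nonempty set $J\subseteq\Z$, bounded from below, with $J+S\subseteq J$. It is an \emph{ideal} if $J\subseteq S$. Ideals were used to bound Feng-Rao numbers by Bras-Amor\'os, Lee and Vico-Oton~\cite{BLV}.

\begin{defn}
The \emph{index} of a relative ideal $J$ is $e(J)=\#(S\setminus J)-\#(J\setminus S)$. For $m\in\Z$ we set
\[
p(J,m)=\#\bigl(J\cap(-\infty,m)\bigr),\qquad q(J,m)=\#\bigl([m,\infty)\setminus J\bigr),\qquad \pi(J,m)=(p(J,m),q(J,m)).
\]
Once $m$ is fixed, we say that $J'$ \emph{dominates} $J$ if $\pi(J',m)\ge\pi(J,m)$.
\end{defn}

If $J\subseteq J'$, then $e(J)-e(J')=\#(J'\setminus J)$. Since $\pi(J+z,m)=\pi(J,m-z)$, for $z\ge 0$ we have
\begin{equation}\label{eq:shift}
p(J,m)-z\le p(J+z,m)\le p(J,m),\qquad q(J+z,m)\ge q(J,m).
\end{equation}
The next lemma contains the semigroup analogues of the theorems of Riemann-Roch and Clifford.

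\begin{lemma}\label{lem:RR}
Let $J$ be a relative ideal, $m\in\Z$ and $\chi=m-g-e(J)$.
\begin{enumerate}[1.]
\item $p(J,m)-q(J,m)=\chi$, and $e(J+z)=e(J)+z$ for all $z\in\Z$.
\item $\min J\ge e(J)$. In particular, $J\subseteq S$ if $e(J)\ge 2g$.
\item $\pi(J,m)\ge(\chi^+,\chi^-)$, with equality if $|\chi|\ge g$.
\item If $|\chi|<g$, there are positive integers $P,Q$ with $\pi(J,m)\le(P,Q)$, $P-Q=\chi$ and $P+Q\le g+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\pi(J,m)=(p,q)$. For large $N$, the number of elements of $J$ below $N$ equals both $N-g-e(J)$ and $p+(N-m)-q$. This gives the first item. The second follows from $\min J+S\subseteq J$.

Suppose that $p,q>0$. The differences $y-x$, with $y\in[m,\infty)\setminus J$ and $x\in J\cap(-\infty,m)$, are gaps of $S$, and they take at least $p+q-1$ values. Hence $p+q\le g+1$ and $|\chi|<g$, and we may take $(P,Q)=(p,q)$. If $pq=0$, then $(p,q)=(\chi^+,\chi^-)$, and for $|\chi|<g$ we take $(P,Q)=(p+1,q+1)$.
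\end{proof}

For an ideal $J$, the numbers of elements of $S\setminus J$ in $[m,\infty)$ and in $(-\infty,m)$ are, respectively,
\[
A(J)=q(J,m)-q(S,m)\quad\text{and}\quad B(J)=p(S,m)-p(J,m).
\]
Thus $A(J)+B(J)=e(J)$. Passing to a dominating ideal does not decrease $A$ and does not increase $B$. For $\rho\in S$, the complement of $\rho+S$ in $S$ is the Ap\'ery set $\Ap(S,\rho)$, and
\begin{equation}\label{eq:apery}
A(\rho+S)=\#\bigl([m-\rho,m)\setminus S\bigr),\qquad B(\rho+S)=\#\bigl(S\cap[m-\rho,m)\bigr).
\end{equation}
We will use the counting functions
\[
\kappa_S(m,e)=\#\{r\ge1\mid\delta^r_S(m)\le e\},\qquad \varepsilon_S(x)=\#\{r\ge1\mid\E(S,r)\le x\}.
\]
The first item below is a variant of the reduction to amenable sets in~\cite{intervals}.

\begin{proposition}\label{prop:ideals}
Let $m,e\in\Z$ and $r\ge1$.
\begin{enumerate}[1.]
\item $\delta^r_S(m)=\min e(J)=r+\min B(J)$, where $J$ runs over the ideals with $A(J)\ge r$. In particular, $\delta_S^r(m)$ and $\E(S,r)$ are strictly increasing in $r$.
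\item If $e\ge0$, the maximum of $A(J)$ over the ideals of index $e$ is $\kappa_S(m,e)$.
\item The maximum of $q(J,m)$ over the relative ideals of index $e$ is $\varepsilon_S(e+2g-1-m)$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $M$ attains $\delta_S^r(m)$, then $J=S\setminus\D(M)$ is an ideal of index $\delta_S^r(m)$ with $A(J)\ge r$. Conversely, let $J$ be an ideal with $A(J)\ge r$, and let $M$ consist of the $r$ smallest elements of $(S\setminus J)\cap[m,\infty)$. Then $\D(M)\subseteq S\setminus J$ and $\D(M)\cap[m,\infty)=M$. Hence $\delta^r_S(m)\le r+B(J)\le e(J)$, which proves the first item.

Removing the least element of an ideal gives an ideal whose index is one larger, and does not decrease $A$. So the second item follows from the first.

The third statement does not change if the same integer is added to $e$ and $m$, so we may assume $e\ge 2g$ and $m\ge 2c$. Then the relative ideals of index $e$ are ideals, and $q(S,m)=0$. Now apply the second item and \eqref{eq:FM}.
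\end{proof}

\section{Feng-Rao numbers of a gluing}\label{sec:numbers}

In this section and the next, $\Gamma$ is a numerical semigroup of genus $\gamma$, and $d\ge2$ and $n$ are coprime integers with
\[
n>(2\gamma+1)d.
\]
In particular $n\in\Gamma$. We set $S=d\Gamma+n\N$ and fix $m\in\Z$. The semigroup $S$ is the disjoint union of the sets $d\Gamma+jn$ with $0\le j<d$. It has $\gamma+\lfloor jn/d\rfloor$ gaps congruent to $jn$ modulo $d$, so its genus $g$ satisfies
\begin{equation}\label{eq:genus}
2g-1=d(2\gamma-1)+(d-1)n.
\end{equation}

We split relative ideals into classes modulo $d$, as is done for Ap\'ery sets in~\cite{FGHL}. We then compare the positions of these classes with an arithmetic progression, in the manner of the single-crossing arguments of majorization theory.

\subsection{Columns and induced ideals}

Let $J$ be a relative ideal of $S$. For $j\in\Z$, its $j$th \emph{column} is
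\[
J_j=\{x\in\Z\mid dx+jn\in J\}.
\]
This is a relative ideal of $\Gamma$, and we have $J_j\subseteq J_{j+1}$ and $J_{j+d}=J_j-n$. With indices taken relative to $\Gamma$, put
\[
e_j=e(J_j),\qquad w_j=de_j+jn,\qquad m_j=\lceil (m-jn)/d\rceil,\qquad \pi_j=\pi(J_j,m_j).
\]
Both $w_j$ and $\pi_j$ depend only on $j$ modulo $d$, and columns will always be counted modulo $d$. The sequence $(e_j)$ is non-increasing, and
\begin{equation}\label{eq:columns}
w_{j+1}\le w_j+n,\qquad e(J)=\sum_{j=0}^{d-1}e_j,\qquad \pi(J,m)=\sum_{j=0}^{d-1}\pi_j.
\end{equation}
The integers $w_0,\ldots,w_{d-1}$ are distinct modulo $d$. Let $v_0<\cdots<v_{d-1}$ be the same integers in increasing order. Column $j$ has \emph{rank} $i$ if $w_j=v_i$.

\begin{lemma}\label{lem:sort}
$v_{i+1}\le v_i+n$ for $0\le i<d-1$.
\end{lemma}
\begin{proof}
By periodicity there is $j$ with $w_j\le v_i<w_{j+1}$. Then $v_{i+1}\le w_{j+1}\le w_j+n\le v_i+n$.
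\end{proof}

For $w,t\in\Z$ define
\[
\chi(w)=\left\lceil\frac{m-w}{d}\right\rceil-\gamma,\qquad \varphi(w)=(\chi(w)^+,\chi(w)^-),\qquad \Phi(t)=(\Phi_1(t),\Phi_2(t))=\sum_{i=0}^{d-1}\varphi(t+in).
\]
The function $\chi$ is non-increasing. When $t$ increases by one, exactly one of the numbers $\chi(t+in)$, $0\le i<d$, changes, and it drops by one. Hence, for $z\ge0$,
\begin{equation}\label{eq:Phi}
\Phi_1(t+z)\ge\Phi_1(t)-z,\qquad \Phi_2(t+z)\ge\Phi_2(t).
\end{equation}

\begin{defn}
Column $j$ is \emph{critical} if $|\chi(w_j)|<\gamma$. A column that is not critical is \emph{low} if $\chi(w_j)>0$, and \emph{high} otherwise. We denote by $u$ the number of low columns.
\end{defn}

In order of rank, the low columns come first, then the critical ones, and then the high ones. Since $\chi(w_j)=m_j-\gamma-e_j$, Lemma~\ref{lem:RR} gives $\pi_j=\varphi(w_j)$ for every non-critical column. Consequently,
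\begin{equation}\label{eq:away}
\varphi(y)\ge\pi_j\quad\text{if column $j$ is low and $y\le w_j$, or if it is high and $y\ge w_j$.}
\end{equation}

For a relative ideal $I$ of $\Gamma$, let $\widehat I=dI+n\N$. This is the relative ideal of $S$ whose columns $0,\ldots,d-1$ are all equal to $I$. Note that $\widehat{I+x}=\widehat I+dx$ and $\widehat\Gamma=S$. The translates $z+\widehat I$, with $z\in\Z$, will be called \emph{induced}. The index of $z+\widehat I$ is $t=z+de(I)$, and
\begin{equation}\label{eq:induced}
\pi(z+\widehat I,m)=\sum_{i=0}^{d-1}\pi\left(I,\left\lceil\frac{m-z-in}{d}\right\rceil\right)\ge\Phi(t),
\end{equation}
because the $i$th summand is at least $\varphi(t+in)$ by Lemma~\ref{lem:RR}.

\begin{remark}\label{rem:one}
The numbers $\chi(t+in)$ differ pairwise by at least $2\gamma+1$, so at most one of them has absolute value less than $\gamma$. Thus, for fixed $z$ and $e(I)$, at most one summand in \eqref{eq:induced} depends on $I$.
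\end{remark}

\subsection{Spreading the columns}

Our aim is to dominate $J$ by an induced relative ideal. If there is a single critical column we keep it, and move the others away from it.

\begin{lemma}\label{lem:pivot}
Assume that $J$ has at most one critical column. Let $s=\min\{u,d-1\}$, and let column $j$ have rank $s$. Then $(j-s)n+\widehat{J_j}$ dominates $J$.
\end{lemma}
\begin{proof}
The index of this relative ideal is $t=v_s-sn$. By Lemma~\ref{lem:sort}, $t+in\le v_i$ for $i<s$, and $t+in\ge v_i$ for $i>s$. The columns of rank $i<s$ are low and those of rank $i>s$ are high. So for $i\ne s$ the $i$th summand of \eqref{eq:induced} is at least the pair of the column of rank $i$, by \eqref{eq:away}. The summand with $i=s$ is $\pi_j$.
\end{proof}

Several columns that are close together can instead be replaced as a block.

\begin{lemma}\label{lem:block}
Let $0\le s<s'<d$ be such that the columns of rank less than $s$ are low and those of rank greater than $s'$ are high. Assume that the pairs $\pi_j$ of the columns of ranks $s,\ldots,s'$ add up to at most $(P,Q)\in\N^2$, where $P>\chi(v_s)$ and $-Q<\chi(v_{s'})$.
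\begin{enumerate}[1.]
\item If $(s'-s)n>(P+Q-1)d$, then $\pi(J,m)\le\Phi(t)$ for some $t\in\Z$.
\item If $(s'-s)n\ge(P+Q)d$, then $\pi(J,m)\le\Phi(t)$ for some $t\in d\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The solutions of $\chi(y)=P$ are the $d$ consecutive integers starting at $m-(P+\gamma)d$. In the first case let $y$ be the largest of them. In the second, let $y$ be the one congruent to $sn$ modulo $d$. In both cases $y'=y+(s'-s)n\ge m+(Q-\gamma)d$, that is, $\chi(y')\le-Q$. Therefore
\[
\varphi(y)+\varphi(y')\ge(P,Q),\qquad y<v_s,\qquad y'>v_{s'}.
\]
Set $t=y-sn$. The summands $i=s$ and $i=s'$ of $\Phi(t)$ account for the whole block. By Lemma~\ref{lem:sort}, $t+in<v_i$ for $i<s$ and $t+in>v_i$ for $i>s'$, so \eqref{eq:away} takes care of the remaining columns.
\end{proof}

\begin{corollary}\label{cor:several}
If $J$ has at least two critical columns, then $\pi(J,m)\le\Phi(t)$ for some $t\in\Z$. If moreover $n>(2\gamma+2)d$, we can take $t\in d\Z$.
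\end{corollary}
\begin{proof}
Let $k\ge2$ be the number of critical columns, and take $s=u$ and $s'=u+k-1$. Let $(P,Q)$ be the sum of the pairs that the last item of Lemma~\ref{lem:RR} provides for these columns. Then $-Q<\chi(v_i)<P$ for $s\le i\le s'$, and $P+Q\le k(\gamma+1)$. Since
\[
k(\gamma+1)-1\le(k-1)(2\gamma+1)\quad\text{and}\quad k(\gamma+1)\le(k-1)(2\gamma+2),
\]
Lemma~\ref{lem:block} applies.
\end{proof}

\begin{proposition}\label{prop:induced}
Every relative ideal $J$ of $S$ is dominated by an induced relative ideal of the same index.
\end{proposition}
\begin{proof}
Some induced $J'$ dominates $J$: either the one in Lemma~\ref{lem:pivot}, or $t+S$ with $t$ as in Corollary~\ref{cor:several}. Let $J''$ be the translate of $J'$ with index $e(J)$. By \eqref{eq:shift}, one of the two coordinates of $\pi(J'',m)$ is at least the corresponding coordinate of $\pi(J',m)$, and hence of $\pi(J,m)$. As $p-q$ is the same for $J''$ and $J$, the inequality holds for the other coordinate too.
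\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:numbers}
Let $\Gamma$ be a numerical semigroup of genus $\gamma$, let $d\ge2$ and $n>(2\gamma+1)d$ be coprime integers, and let $S=d\Gamma+n\N$. Then $\E(S,r)$ is the $r$th smallest element of
\[
\{d\E(\Gamma,k)+jn\mid k\ge1,\ 0\le j<d\}.
\]
In particular, $S$ satisfies \eqref{eq:rho} if and only if $\Gamma$ does.
\end{theorem}
\begin{proof}
Let $x\in\Z$, and take $m=0$ and $t=x-(2g-1)$. By Propositions~\ref{prop:ideals} and~\ref{prop:induced}, $\varepsilon_S(x)$ is the maximum of
\[
q(t+\widehat I,0)=\sum_{i=0}^{d-1}q(I,\mu_i),\qquad \mu_i=-\left\lfloor\frac{t+in}{d}\right\rfloor,
\]
over the relative ideals $I$ of $\Gamma$ of index $0$. By Remark~\ref{rem:one}, the maximum of this sum is the sum of the maxima. Proposition~\ref{prop:ideals}, applied to $\Gamma$, and \eqref{eq:genus} now give, with $j=d-1-i$,
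\[
\varepsilon_S(x)=\sum_{i=0}^{d-1}\varepsilon_\Gamma(2\gamma-1-\mu_i)=\sum_{j=0}^{d-1}\varepsilon_\Gamma\left(\left\lfloor\frac{x-jn}{d}\right\rfloor\right).
\]
The right hand side counts the pairs $(k,j)$ with $d\E(\Gamma,k)+jn\le x$, and different pairs give different integers. This proves the first claim. For the second, compare the set in the statement with $S=\bigcup_{j=0}^{d-1}(d\Gamma+jn)$, class by class modulo $d$.
\end{proof}

\section{Feng-Rao distances of a gluing}\label{sec:distances}

To compute $\delta_S^r(m)$ for small $m$, the dominating ideal has to stay inside $S$. We call an ideal \emph{standard} if it has the form $\beta n+\widehat I$, with $\beta\in\N$ and $I\subseteq\Gamma$ an ideal. Since $dn+\widehat I=\widehat{I+n}$, one can always take $\beta<d$. Throughout this section $T=\langle d,n\rangle$.

\subsection{Technical results}

\begin{lemma}\label{lem:standard}
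Let $J$ be an ideal of $S$ with $\pi(J,m)\le\Phi(t)$ for some $t\in T\cup d\Z$. Then a standard ideal dominates $J$.
\end{lemma}
\begin{proof}
If $t<0$, then $p(S,m)\ge p(J,m)$ and $q(S,m)\ge\Phi_2(0)\ge\Phi_2(t)$, so $S$ dominates $J$. Otherwise $t=de+\beta n$ with $e,\beta\in\N$. Let $I$ be $\Gamma$ without its $e$ smallest elements. Then $\beta n+\widehat I$ dominates $J$ by \eqref{eq:induced}.
\end{proof}

We also need to know how far an integer can be from the next element of $T$.

\begin{lemma}\label{lem:window}
Let $0\le s<d$, and let $x$ be an integer with $x+d-1\ge(d-1-s)n$. Then $[x,x+s]$ meets $T$.
\end{lemma}
\begin{proof}
For $0\le i\le d-1-s$, the element of $[x,x+d-1]$ congruent to $in$ modulo $d$ is at least $in$, so it lies in $T$. This gives $d-s$ elements of $T$ in $[x,x+d-1]$, and the least of them is at most $x+s$.
\end{proof}

\subsection{Ideals without critical columns}

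The progression found in Section~\ref{sec:numbers} may start outside $T$. We show that in this case it dominates $J$ with enough room to be moved into $T$.

\begin{lemma}\label{lem:none}
If $J$ is an ideal of $S$ without critical columns, then $\pi(J,m)\le\Phi(\rho)$ for some $\rho\in T$.
\end{lemma}
\begin{proof}
We prove this for every relative ideal without critical columns such that $e_{d-1}\ge0$. Take $\beta\ge0$ with $e_{\beta+d-1}\ge0>e_{\beta+d}$. Replacing $J$ and $m$ by $J-\beta n$ and $m-\beta n$ shifts the columns by $\beta$, and a solution $\rho$ of the new problem gives the solution $\rho+\beta n$ of the old one. Hence we may assume $e_{d-1}\ge0>e_d$, so that
\begin{equation}\label{eq:normal}
w_i\ge in\quad(0\le i<d),\qquad w_0=w_d\le dn-d.
\end{equation}
In particular $\Phi_1(0)\ge p(J,m)$. If all columns are low, then $q(J,m)=0$ and we take $\rho=0$. If all are high, any large $\rho\in T$ works. So assume that $0<u<d$.

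Let $h\in[0,d)$ be such that the columns $d-h,\ldots,d-1$ are low and column $d-h-1$ is high. Let $j\ge0$ be least such that the columns $j,\ldots,d-h-1$ are all high. Then column $j-1$ is low (if $j=0$, this is because $h=u>0$). Exactly $u'=u-h$ of the columns $0,\ldots,j-1$ are low. Put
\[
t=w_j-un,\qquad \sigma=t+hn=de_j+(j-u')n\in T.
\]
Since $w_j\ge v_u$, Lemma~\ref{lem:sort} gives $t+in\ge v_i$ for $i\ge u$. Thus
\begin{equation}\label{eq:second}
\Phi_2(t)\ge q(J,m).
\end{equation}

Next, arrange $w_0,\ldots,w_j$ as $v'_0<\cdots<v'_j$. The first $u'$ of these belong to low columns. For $i<u'$ we have $v'_i<w_j$, so there is $l\in[0,j)$ with $w_l\le v'_i<w_{l+1}$, and hence $v'_{i+1}\le v'_i+n$. If $u'>0$, we also have $v'_{u'-1}\ge w_{j-1}\ge w_j-n$. Therefore
\[
\sigma+in\le v'_i\qquad(0\le i<u').
\]
It follows that $\sigma\le w_0$; if $u'=0$, this holds because then $j=0$ and $\sigma=w_0$. By \eqref{eq:normal}, the integer $\Delta=\lfloor(dn-\sigma)/d\rfloor$ is positive, and
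\[
\sigma-in\le w_{d-i}-\Delta d\qquad(1\le i\le h).
\]
The last two displays match $t,t+n,\ldots,t+(u-1)n$ with the $u$ low columns, and yield
\begin{equation}\label{eq:first}
\Phi_1(t)\ge p(J,m)+h\Delta.
\end{equation}

If $h=0$, take $\rho=t=\sigma$. If $t\le0$, take $\rho=0$, which works by \eqref{eq:Phi} and \eqref{eq:second}. Otherwise let $s=\min\{h+\Delta-1,d-1\}$, so that $s\le h\Delta$. The definition of $\Delta$ gives
\[
t+d-1\ge dn-\Delta d-hn\ge(d-h-\Delta)n.
\]
As also $t>0$, Lemma~\ref{lem:window} provides $\rho\in T\cap[t,t+s]$. By \eqref{eq:Phi}, \eqref{eq:second} and \eqref{eq:first}, $\Phi(\rho)\ge\pi(J,m)$.
\end{proof}

For $\Gamma=\N$ no column is critical, so this settles the case of two generators. The result says that an optimal configuration can always be found inside an Ap\'ery set. It is reminiscent of the Noether-Hartshorne description of extremal linear systems on plane curves~\cite{Hart}.

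\begin{theorem}\label{thm:two}
Let $S=\langle a,b\rangle$, with $2\le a<b$ coprime, and let $m\in\Z$ and $r\ge1$. Let $\rho$ be the least element of $S$ such that $[m-\rho,m)$ contains at least $r$ elements of $\Z\setminus S$. Then
\[
\delta^r_S(m)=r+\#\bigl(S\cap[m-\rho,m)\bigr).
\]
\end{theorem}
\begin{proof}
Take $\Gamma=\N$, $d=a$ and $n=b$, so that $T=S$. By Lemma~\ref{lem:none} and \eqref{eq:induced}, every ideal is dominated by one of the form $\rho'+S$ with $\rho'\in S$. By Proposition~\ref{prop:ideals}, $\delta^r_S(m)-r$ is then the minimum of $B(\rho'+S)$ subject to $A(\rho'+S)\ge r$. Both quantities are given by \eqref{eq:apery} and are non-decreasing in $\rho'$.
\end{proof}

From the conductor on, we obtain the exact error in the bound \eqref{eq:FM}.

\begin{corollary}\label{cor:two}
Let $S=\langle a,b\rangle$ and $m\ge c$. Put $k=m+1-2g$ and $\rho=\min\{s\in S\mid s\ge k+\rho_r\}$. Then
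\[
\delta^r_S(m)=k+\rho_r+\#\bigl((\rho_r,\rho-k]\setminus S\bigr).
\]
\end{corollary}
\begin{proof}
Since $S$ is symmetric, the elements of $\Z\setminus S$ are the numbers $2g-1-\rho_i$, and all of them are less than $m$. So $\rho$ is the element in Theorem~\ref{thm:two}. The interval $[2g-1-\rho_r,m)$ contains $k+\rho_r-r$ elements of $S$. The map $x\mapsto 2g-1-x$ sends $S\cap[m-\rho,2g-1-\rho_r)$ bijectively onto $(\rho_r,\rho-k]\setminus S$.
\end{proof}

For $r=1$ we have $\rho-k<a$, and the corollary becomes the formula $\delta^1_S(m)=\rho$ of~\cite{KirPel}.

\subsection{Ideals with one critical column}

In the remaining case the shape of the critical column matters, and we have to carry it along when we translate.

\begin{lemma}\label{lem:one}
Assume that $n>(2\gamma+2)d$. If an ideal $J$ of $S$ has exactly one critical column, then a standard ideal dominates $J$.
\end{lemma}
\begin{proof}
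Let column $j\in[0,d)$ be the critical one. Its rank is $u$.

Suppose first that, for some $l$, column $l$ is low and column $l+1$ is high. Then $v_{u+1}\le w_{l+1}\le w_l+n\le v_{u-1}+n$. Let $(P_0,Q_0)$ be the pair given by Lemma~\ref{lem:RR} for the critical column, and set $P=P_0+\chi(v_{u-1})$ and $Q=Q_0-\chi(v_{u+1})$. Then
\[
P+Q\le(\gamma+1)+(n/d+1)\le 2n/d.
\]
The second item of Lemma~\ref{lem:block}, with $s=u-1$ and $s'=u+1$, and Lemma~\ref{lem:standard} finish this case.

If there is no such $l$, the low columns are $j-u,\ldots,j-1$. By Lemma~\ref{lem:pivot}, $J^*=(j-u)n+\widehat{J_j}$ dominates $J$, and it is standard if $j\ge u$. So assume that $h=u-j\ge1$, and note that $h\le d-1-j$. Put
\[
t=e(J^*)=de_j-hn,\qquad \Delta=e_{-1}-e_j\ge0.
\]
Since $e_{-1}=e_{d-1}+n\ge n$, we have $\Delta\ge n-e_j$. Column $d-1$ is low, so $(d-1)n\le w_{d-1}<w_j=de_j+jn$, and therefore $t>0$.

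The columns $-h,\ldots,d-h-1$ of $J^*$ are all equal to $J_j$. We compare them with those of $J$. For $-h\le i<0$, column $i$ of $J$ is low and $e_i\ge e_j+\Delta$, so $p(J_j,m_i)\ge p(J_i,m_i)+\Delta$. For $0\le i\le j$ we have $J_i\subseteq J_j$. The other columns of $J$ are high and contribute nothing to $p(J,m)$. Hence
\begin{equation}\label{eq:room}
p(J^*,m)\ge p(J,m)+h\Delta,\qquad q(J^*,m)\ge q(J,m).
\end{equation}
We distinguish three cases.

\begin{enumerate}[1.]
\item $\Delta=0$. Then $J_j=J_{-1}=J_{d-1}+n$, and $J^*=(d-h)n+\widehat{J_{d-1}}$ is standard.

\item $\Delta\ge1$ and $h+\Delta\le d$. As $(\Delta+2\gamma)d\le\Delta(1+2\gamma)d\le\Delta n$, we get
\[
t-2\gamma d\ge d(n-\Delta)-hn-2\gamma d\ge(d-h-\Delta)n.
\]
By Lemma~\ref{lem:window} there is $z$, with $0\le z\le h+\Delta-1\le h\Delta$, such that $t+z=de+\beta n$ for some $e\ge2\gamma$ and $\beta\ge0$. Let $I$ be the translate of $J_j$ of index $e$. Then $I\subseteq\Gamma$ by Lemma~\ref{lem:RR}, so $J^*+z=\beta n+\widehat I$ is standard. It dominates $J$ by \eqref{eq:shift} and \eqref{eq:room}.

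\item $h+\Delta>d$. Then $h\Delta\ge h+\Delta-1\ge d$. Let $\tau=\lceil t/d\rceil\ge1$, let $I$ be the translate of $J_j$ of index $\tau$, and let $\lambda=\#(I\setminus\Gamma)$. The standard ideal $\widehat{I\cap\Gamma}$ is obtained from $\widehat I=J^*+(d\tau-t)$ by removing $d\lambda$ elements. By \eqref{eq:shift} and \eqref{eq:room}, it dominates $J$ provided that
\begin{equation}\label{eq:goal}
d(\tau+\lambda)\le t+h\Delta.
\end{equation}
If $\tau\ge2\gamma$, then $\lambda=0$ and \eqref{eq:goal} is clear. Let $\tau\le2\gamma-1$. Since $I\subseteq[\tau,\infty)$, we have $\lambda\le q(\Gamma,\tau)$. Lemma~\ref{lem:RR}, applied to the ideal $\Gamma$ at $\tau$, where $\chi=\tau-\gamma$, gives $2q(\Gamma,\tau)\le2\gamma+1-\tau$. Using $d\ge2$ and $\tau\le2\gamma-1$, we obtain
\[
d(\tau+\lambda)\le\tau+\frac d2(2\gamma+1)+\left(\frac d2-1\right)\tau\le\tau+2\gamma(d-1)+1.
\]
On the other hand, $e_j=(t+hn)/d>\tau-1+h(2\gamma+2)$, so $e_j\ge\tau+h(2\gamma+2)$. As $\Delta\ge n-e_j$ and $h(d-h)\ge d-1$,
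\[
t+h\Delta\ge(d-h)e_j\ge\tau+(2\gamma+2)(d-1).
\]
These two inequalities prove \eqref{eq:goal}.\qedhere
\end{enumerate}
\end{proof}

All cases are now covered, and we obtain our second main result.

\begin{theorem}\label{thm:distances}
Let $\Gamma$ be a numerical semigroup of genus $\gamma$, let $d\ge2$ and $n>(2\gamma+2)d$ be coprime integers, and let $S=d\Gamma+n\N$. Let $m\in\Z$ and $r\ge1$. For $0\le\beta<d$ and $e\in\N$ put
\[
N(\beta,e)=\#\bigl([m-\beta n,m)\setminus S\bigr)+\sum_{i=\beta}^{\beta+d-1}\kappa_\Gamma\left(\left\lceil\frac{m-in}{d}\right\rceil,e\right),
\]
and let $f_\beta$ be the least $e\in\N$ with $N(\beta,e)\ge r$. Then
\[
\delta^r_S(m)=\min_{0\le\beta<d}\bigl(r+\beta n+df_\beta-N(\beta,f_\beta)\bigr).
\]
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:several} and Lemmas~\ref{lem:standard}, \ref{lem:none} and~\ref{lem:one}, every ideal of $S$ is dominated by a standard one. So, by Proposition~\ref{prop:ideals}, $\delta_S^r(m)-r$ is the minimum of $B(J)$ over the standard ideals with $A(J)\ge r$.

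Let $J=\beta n+\widehat I$, with $0\le\beta<d$ and $I\subseteq\Gamma$ of index $e$. Then $B(J)=\beta n+de-A(J)$. The set $S\setminus J$ is the disjoint union of $\Ap(S,\beta n)$ and the sets $d(\Gamma\setminus I)+in$, with $\beta\le i<\beta+d$. By \eqref{eq:apery},
\[
A(J)=\#\bigl([m-\beta n,m)\setminus S\bigr)+\sum_{i=\beta}^{\beta+d-1}\bigl(q(I,m_i)-q(\Gamma,m_i)\bigr).
\]
For fixed $\beta$ and $e$, at most one summand depends on $I$ (Remark~\ref{rem:one}). Hence the maximum of $A(J)$ is $N(\beta,e)$, by Proposition~\ref{prop:ideals} applied to $\Gamma$. It follows that $\delta_S^r(m)-r$ is the minimum of $\beta n+de-N(\beta,e)$ subject to $N(\beta,e)\ge r$.

Finally, the distances of $\Gamma$ are strictly increasing in $r$, so $N(\beta,e+1)\le N(\beta,e)+d$. Thus for each $\beta$ the least admissible $e$ is optimal.
\end{proof}

\section{Examples and conclusions}\label{sec:examples}

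We begin with two families to which both gluing theorems apply. The semigroup of a singular plane branch has generators $n_0<\cdots<n_h$ with the following properties (see~\cite{Bres}). If $d_i=\gcd(n_0,\ldots,n_i)$ and $c_i=d_{i-1}/d_i$, then $d_h=1$, every $c_i$ is at least $2$, and $n_{i+1}>c_in_i$ for $1\le i<h$. The generalized Hermitian semigroups are
\[
H_{\ell,s}=\langle \ell^{s-1},\ \ell^{s-1}+\ell^{s-2},\ \ell^s+1\rangle,
\]
with $\ell$ a prime power and $s\ge3$. They are Weierstrass semigroups of curves with $\ell^{2s-1}+1$ rational points over $\mathbb F_{\ell^s}$ (see~\cite[Section 3.1]{FGHL}, where $\E(H_{\ell,s},2)$ is computed).

\begin{corollary}\label{cor:families}
Let $S$ be the semigroup of a singular plane branch, or a generalized Hermitian semigroup. Then $\E(S,r)=\rho_r$ for all $r\ge1$. Moreover, every $\delta^r_S(m)$ is obtained from Theorem~\ref{thm:two} by successive applications of Theorem~\ref{thm:distances}.
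\end{corollary}
\begin{proof}
For a plane branch, let $S_i=\langle n_0/d_i,\ldots,n_i/d_i\rangle$ have genus $g_i$, and let $\nu_i=n_i/d_i$. Then $S_0=\N$, $S_h=S$, and $S_i=c_iS_{i-1}+\nu_i\N$ with $\gcd(c_i,\nu_i)=1$. We have $\nu_1>c_1=(2g_0+1)c_1$. If $\nu_i>(2g_{i-1}+1)c_i$ and $i<h$, then by \eqref{eq:genus}
\[
2g_i+2=c_i\nu_i-(\nu_i-2c_ig_{i-1})-(c_i-1)+2\le c_i\nu_i<\frac{n_{i+1}}{d_i}=\frac{\nu_{i+1}}{c_{i+1}}.
\]
So Theorem~\ref{thm:numbers} applies at every step, and Theorem~\ref{thm:distances} at every step after the first. The induction starts because $\E(\N,r)=r-1$.

For the second family, $H_{\ell,s}=\ell^{s-2}\langle\ell,\ell+1\rangle+(\ell^s+1)\N$. Here $2\gamma+2=\ell^2-\ell+2\le\ell^2<n/d$.
\end{proof}

\begin{example}
Let $S=H_{2,4}=\langle8,12,17\rangle=4\langle2,3\rangle+17\N$, which has $g=28$ and $c=56$. Its Feng-Rao numbers are $0,8,12,16,17,20,24,25,\ldots$. For $m=56$ and $r=3$, the bound \eqref{eq:FM} is $13$. In Theorem~\ref{thm:distances}, the pairs $(f_\beta,N(\beta,f_\beta))$ are $(4,3)$, $(0,4)$, $(0,12)$ and $(0,24)$. Hence $\delta^3_S(56)=\min\{16,16,25,30\}=16$.
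\end{example}

For $d=2$, each gluing theorem can fail at the largest odd $n$ that it excludes.

\begin{example}
Let $\gamma\ge1$, $\Gamma=\langle2,2\gamma+1\rangle$, $d=2$ and $n=4\gamma+1$. Then $S=\langle4,4\gamma+1,4\gamma+2\rangle$ has genus $4\gamma$. Since $2$ and $4\gamma-1$ lie in $\Gamma$, there is a relative ideal $J$ of $S$ with columns $J_0=\Gamma$ and $J_1=\Gamma-(4\gamma-1)$. It has $e(J)=1-4\gamma$ and $q(J,1)=q(\Gamma,1)+q(\Gamma,2\gamma-1)=\gamma+1$. By Proposition~\ref{prop:ideals},
\[
\E(S,\gamma+1)\le4\gamma-1<4\gamma=\rho_{\gamma+1}.
\]
Thus $\Gamma$ satisfies \eqref{eq:rho} and $S$ does not. The case $\gamma=1$ is the example $\langle4,5,6\rangle$ of~\cite{FGHL}.

Now let $S=\langle4,6,7\rangle=2\langle2,3\rangle+7\N$, to which Theorem~\ref{thm:numbers} applies. For $m=8$ and $r=1$, the expression in Theorem~\ref{thm:distances} equals $4$, whereas $\D(\{8\})=\{0,4,8\}$. So the two theorems do need different hypotheses.
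\end{example}

We turn to codes. Consider a smooth, projective, absolutely irreducible curve over a finite field, with a rational point $O$ whose Weierstrass semigroup is $S$, and a set $X$ of other rational points. Let $C_m$ be the dual of the code obtained by evaluating $L(mO)$ at $X$. Let $\mathrm d_r(C_m)$ be the least size of the support of an $r$-dimensional subcode. By~\cite{HeiPel},
\begin{equation}\label{eq:HP}
\mathrm d_r(C_m)\ge\delta^r_S(m+1)\qquad(1\le r\le\dim C_m).
\end{equation}
Our results evaluate this bound. In particular, for the codes on generalized Hermitian curves, $\mathrm d_r(C_m)\ge m+2-2g+\rho_r$ whenever $m+1\ge c$. For two generators, the form of the answer also gives a criterion for equality.

\begin{corollary}
Assume that $S=\langle a,b\rangle$ and $1\le r\le\dim C_m$. Let $\rho$ be the least element of $S$ with $\#((m-\rho,m]\setminus S)\ge r$. Then
\[
\mathrm d_r(C_m)\ge r+\#\bigl(S\cap(m-\rho,m]\bigr).
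\]
Equality holds if some function with pole divisor $\rho O$ has $\rho$ distinct zeros in $X$.
\end{corollary}
\begin{proof}
The inequality is \eqref{eq:HP} together with Theorem~\ref{thm:two}. Let $f$ be a function as in the statement, with set of zeros $Z$. The evaluation of $L(mO)$ at $Z$ has kernel $fL((m-\rho)O)$, so its rank is $\lambda=\#(S\cap(m-\rho,m])$. By the choice of $\rho$ we have $\#Z\ge\lambda+r$, and any $\lambda+r$ points of $Z$ support a subcode of $C_m$ of dimension at least $r$.
\end{proof}

\begin{example}
For $S=\langle7,11\rangle$, with $c=60$, the table compares Corollary~\ref{cor:two} with the lower bound $m+1-2g+\rho_r$ of~\cite{DFGL}.
\begin{center}
\begin{tabular}{|c|cccccccccccc|}
\hline
$m$&60&61&62&63&64&65&66&67&68&69&70&71\\
\hline
$m+1-2g+\rho_2$&8&9&10&11&12&13&14&15&16&17&18&19\\
$\delta_S^2(m)$&11&11&11&11&14&14&14&18&18&18&18&21\\
\hline
$m+1-2g+\rho_3$&12&13&14&15&16&17&18&19&20&21&22&23\\
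$\delta_S^3(m)$&14&14&14&17&18&18&18&21&21&21&22&25\\
\hline
\end{tabular}
\end{center}
\end{example}

\begin{remark}
In Section 4 of the arXiv version of~\cite{DFGL}, the bound for codes is stated as $\mathrm d_r(C_m)\ge\delta_S^1(m+1)+\rho_r$. The argument given there proves it with $m+2-2g$ in place of $\delta^1_S(m+1)$, and this is the bound with which we have compared. The stronger form can fail. For the curve $y^3+y=x^4$ over $\mathbb F_9$, with $X$ the set of affine points, we have $S=\langle3,4\rangle$ and $\delta_S^1(7)+\rho_2=6$. However, $L(6O)$ is spanned by $1,x,y,x^2$, and so it has rank at most $3$ on the six points with $x\in\{0,1\}$. Hence $\mathrm d_2(C_6)\le5$, and $5$ is the value of $\delta^2_S(7)$ given by Corollary~\ref{cor:two}.
\end{remark}

Our method needs $n/d$ to be large compared with the genus of $\Gamma$, so it does not cover all telescopic semigroups. The semigroups $\langle4,4\gamma+1,4\gamma+2\rangle$ above show that for smaller $n$ the extremal ideals need not be induced. We leave their description open.

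\end{document}
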